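\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,textwidth=158mm,textheight=237mm,centering]{geometry}
\usepackage[colorlinks=false,pdfborder={0 0 0}]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathfrak c}
\newcommand{\LL}{\mathcal L}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}

\title[A connected reflexive group without separable quotients]
{A Short Construction of a Connected Baire Reflexive Group without Separable Quotients}
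\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Xie and Yang answered problems of Leiderman, Morris, and Tkachenko by
constructing in ZFC a connected, Baire, Pontryagin-reflexive dense
subgroup of $\T^{\cc}$ in which countable subgroups are $h$-embedded and
uncountable subgroups are dense. We give a short proof of their theorem
with all of its conclusions. The group comes from a Bernstein-type
recursion with a single rule, and one covering lemma shows that the rule
meets every geometric requirement. Connectedness needs no fusion argument,
and reflexivity follows from a cardinality count. The points chosen in the
recursion generate a free zero-dimensional subgroup, which has all the
properties in the second existence theorem of Xie and Yang.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

All topological groups in this paper are abelian and Hausdorff, and a
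quotient is the image under a continuous open homomorphism. A subgroup $B$
of a topological group $H$ is \emph{$h$-embedded} if each homomorphism from
$B$ to the circle group $\T$ is the restriction of a continuous character
of $H$.

Leiderman, Morris, and Tkachenko~\cite{LMT} carried the separable quotient
problem from Banach spaces over to topological groups. They obtained
positive answers for locally compact abelian groups and for pseudocompact
groups, and a negative one for precompact groups. Their counterexample
\cite[Theorem~3.5]{LMT} is an uncountable dense subgroup of $\T^{\cc}$ in
which countable subgroups are $h$-embedded and uncountable subgroups are
dense. Among the questions they left open are the following.

\begin{problem}[Reflexive groups; see {\cite[Problem~1.25]{LMT}}]
\label{prob:reflexive}
Must an infinite Pontryagin-reflexive group have a nontrivial separable
quotient?
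\end{problem}

\begin{problem}[Stronger counterexamples; see {\cite[Problem~3.14]{LMT}}]
\label{prob:regular}
Can a precompact group with the subgroup properties just described be
connected, Baire, or reflexive?
\end{problem}

Xie and Yang~\cite[Theorem~3.12]{XY} settled both problems with one group
that is connected, Baire, and reflexive. Their recursion schedules three
kinds of requirements. It relies on four extension lemmas and on a count
of the steps at which a coordinate is forced or a kernel can grow.
Connectedness is obtained by a Cantor-set fusion, and reflexivity from a
theorem of Ferrer, Hern\'andez, Sep\'ulveda, and
Trigos-Arrieta~\cite{FHST}.

We prove the same theorem with one rule. List the $G_\delta$-subsets of
$\T^{\cc}$ that depend on countably many coordinates. At each stage, choose
a point off the character fibers that could enlarge a kernel, and choose it
in the current set of the list \emph{if this is possible}.
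Lemma~\ref{lem:cover} shows that it is impossible only when countably many
of the forbidden fibers already cover the set. This one fact replaces the
four extension lemmas. The values needed for $h$-embeddedness are written
over the chosen point afterwards. They do no harm, because the indexing
places them in coordinates on which the current set does not depend. In the
proof of connectedness, a single decreasing sequence of open sets replaces
the fusion and the reduction to countable ordinals. A short cardinality
argument replaces the theorem of~\cite{FHST}.

Several ideas come from earlier work. Reserving one coordinate for each
homomorphism on a countable subgroup follows~\cite{LMT}. Making a subgroup
connected by a recursion that meets separating sets goes back to
Jones~\cite{Jones}; see also Maehara~\cite{Maehara}. Our criterion for
connectedness is essentially~\cite[Corollary~3.5]{XY}. Its proof keeps two
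devices from~\cite[Lemmas~3.1 and~3.2]{XY}: projection along the last
coordinate, and the first ordinal at which the projections of two open sets
stop overlapping densely.

Section~\ref{sec:prelim} contains the covering lemma and the facts on
subgroups, category, and duality that serve both examples. The connected
group is constructed in Section~\ref{sec:connected}, where
Theorem~\ref{thm:main} is proved. Section~\ref{sec:free} finds inside it a
free group with the properties of~\cite[Theorem~4.4]{XY}. The results
of~\cite{XY} on finite powers are a separate matter and are not considered
here.

\section{Preliminaries}\label{sec:prelim}

Put $\T=\R/\Z$, $D=\Q/\Z$, and $K=\T^{\cc}$. An ordinal is the set of all
smaller ordinals, and finite sets count as countable. We use that
$\cc^{\aleph_0}=\cc$, that countable subsets of $\cc$ are bounded, and that
a homomorphism into $\T$ extends from a subgroup to the whole group.

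For $J\subseteq\cc$, let $p_J:K\to\T^J$ be the projection. A set of the
form $p_J^{-1}(C')$ is said to \emph{depend on} $J$. It is a
\emph{$G_\delta$-cylinder over $J$} if $J$ is countable and $C'$ is a
$G_\delta$-set in $\T^J$. There are $\cc$ such cylinders in all. Since $K$
satisfies the countable chain condition, each open set has a dense open
subset that depends on countably many coordinates. Hence the closure of an
open set also depends on countably many coordinates.

Characters are understood to be continuous. Those of $K$ are the finite
sums $\chi(x)=\sum_i n_ix(i)$ with $n_i\in\Z$, and those of a dense
subgroup are their restrictions. The closure of a subgroup of $K$ is the
intersection of the kernels of the characters that vanish on it. We write
$\supp\chi=\{i:n_i\neq0\}$, and call $\chi$ \emph{primitive} if the $n_i$
have greatest common divisor $1$. In that case $\ker\chi$ is connected, and
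only the multiples of $\chi$ vanish on it. Every nonzero character is a
multiple of a primitive one.

A \emph{hyperplane} is a fiber $L=\chi^{-1}(t)$ of a primitive character;
it is \emph{rational} if $t\in D$. The set $L$ determines $\chi$ up to
sign, so we may put $\supp L=\supp\chi$. It depends on $J$ exactly when
$\supp L\subseteq J$. A proper closed subgroup of a connected group is
nowhere dense. Consequently hyperplanes are nowhere dense in $K$, and the
intersection of two distinct hyperplanes is nowhere dense in each of them.

\begin{theorem}[Mycielski~\cite{Mycielski}; see {\cite[Theorem~19.1]{Kechris}}]
\label{thm:mycielski}
Let $Z$ be a nonempty Polish space without isolated points, and let
$R_n\subseteq Z^{k_n}$, $n\in\omega$, be meagre. Then there is a Cantor set
$P\subseteq Z$ such that no tuple of distinct points of $P$ belongs to any
$R_n$.
\end{theorem}

The second half of the next proof is a perfect-set argument of a familiar
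kind; compare \cite[Lemma~2.10]{XY} and~\cite[Theorem~B.1]{KS}.

\begin{lemma}[Countable subcovers]\label{lem:cover}
Let $\LL$ be a family of hyperplanes such that, for each $\alpha<\cc$,
fewer than $\cc$ members of $\LL$ depend on $\alpha$. If $\LL$ covers a
$G_\delta$-cylinder $C$ over $J$, then $C$ is covered by countably many
members of $\LL$ that depend on $J$.
\end{lemma}

\begin{proof}
Let $\LL_J$ consist of the members that depend on $J$. As $J$ is bounded,
$|\LL_J|<\cc$. We first show that $\LL_J$ covers $C$. Given $y\in C$, keep
its coordinates in $J$ and choose new coordinates $z(\alpha)$,
$\alpha\notin J$, in increasing order. There are fewer than $\cc$
hyperplanes $L\in\LL$ with $\max(\supp L\setminus J)=\alpha$. When
$z(\alpha)$ is to be chosen, it is the only unknown in the equation of such
an $L$, and that equation has finitely many solutions. Choose $z(\alpha)$
different from all these solutions. The resulting point $z\in C$ lies in no
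member of $\LL\setminus\LL_J$. So $z$, and with it $y$, lies in a member of
$\LL_J$.

We may now work in $\T^J$. Let $O$ be the union of all relatively open
subsets of $C$ that are covered by countably many members of $\LL_J$. By
second countability, $O$ is such a subset itself. Suppose that the Polish
space $Z=C\setminus O$ is nonempty. For $L\in\LL_J$, the set $L\cap Z$ is
nowhere dense in $Z$, since a relatively open subset of $C$ contained in
$O\cup L$ is contained in $O$. These sets cover $Z$, so $Z$ has no isolated
points.

For each of the countably many primitive $\chi$ supported in $J$, put
\[
 R_\chi=\bigcup\{(L\cap Z)^2: L\in\LL_J\text{ is a fiber of }\chi\}.
\]
If $R_\chi$ were dense in a nonempty open rectangle
$U\times V\subseteq Z^2$, then $\chi$ would be constant on $U$, and $U$
would lie in a member of $\LL_J$. So $R_\chi$ is nowhere dense.
Theorem~\ref{thm:mycielski} gives a Cantor set in $Z$ with at most one
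point in each member of $\LL_J$. This is impossible, because $\LL_J$ covers
$Z$ and $|\LL_J|<\cc$.
\end{proof}

The following facts are known from~\cite[Proposition~2.1]{ACDT}
and~\cite{LMT}. We recall their proofs. They use Glicksberg's
theorem~\cite{Glicksberg} for discrete groups: in the topology induced on
an abelian group by all its homomorphisms into $\T$, compact sets are
finite.

\begin{lemma}\label{lem:subgroups}
Let $H\leq K$ be uncountable. Suppose that its countable subgroups are
$h$-embedded, and that $H\cap\ker\chi$ is countable for every nonzero
character $\chi$ of $K$. Then the countable subgroups of $H$ are closed in
$H$, its compact subsets are finite, its uncountable subgroups are dense in
$K$, and it has no nontrivial separable quotient.
\end{lemma}

\begin{proof}
Let $B\leq H$ be countable and $x\in H\setminus B$. Some homomorphism
$B+\Z x\to\T$ vanishes on $B$ but not at $x$, and it extends to a character
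of $H$. So $B$ is closed. A compact set $M\subseteq H$ therefore meets $B$
in a compact set, which is finite by Glicksberg's theorem. As $B$ is
arbitrary, $M$ is finite.

No nonzero character of $K$ vanishes on an uncountable subgroup of $H$, so
such a subgroup is dense. In particular, a quotient map of $H$ onto a
nontrivial group has countable kernel. The preimage of a countable dense
subgroup of the quotient would then be countable, closed, and dense in the
uncountable group $H$, which is absurd.
\end{proof}

Call a set $H\subseteq K$ \emph{thick} if, for each countable $J$, every
$G_\delta$-cylinder over $J$ that misses $H$ is covered by countably many
hyperplanes depending on $J$.

A group is \emph{Pontryagin reflexive} if evaluation is a topological
isomorphism onto its second dual, both duals having the compact-open
topology. For a precompact group, evaluation is always a topological
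isomorphism when both duals have the topology of pointwise
convergence~\cite{CR,RT}. Hence a precompact group is reflexive if neither
it nor its pointwise dual has an infinite compact subset. We rule out such
subsets of the dual by mapping them onto a cube of cardinality $2^{\cc}$;
a count of this kind appears in~\cite[Section~2]{ACDT}.

\begin{lemma}\label{lem:thick}
A thick subgroup $H\leq K$ is dense and Baire. If its compact subsets are
finite, then it is Pontryagin reflexive.
\end{lemma}

\begin{proof}
Let $O\subseteq K$ be nonempty and open, and let $O_n\subseteq K$,
$n\in\omega$, be dense and open. Shrink each of these sets to a dense open
subset that depends on countably many coordinates. Then
$O\cap\bigcap_nO_n$ is a nonmeagre $G_\delta$-cylinder, so it meets $H$.
Thus $H$ is dense and Baire.

Suppose that the pointwise dual of $H$ has an infinite compact subset $M$.
Take a countably infinite $S\subseteq M$ and regard its members as
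characters of $\T^J$, with $J$ countable. If $O\subseteq\T^J$ is a nonempty
basic open set, then $\chi(O)=\T$ for all but finitely many characters
$\chi$. Indeed, this holds as soon as $\chi$ involves a coordinate not
restricted by $O$, or has a sufficiently large coefficient. Hence, for each
nonempty open $B\subseteq\T^k$, the open set
\[
 \{(y_1,\ldots,y_k)\in(\T^J)^k:
   (\chi(y_1),\ldots,\chi(y_k))\in B\text{ for some }\chi\in S\}
\]
is dense. Apply Theorem~\ref{thm:mycielski} to the complements of these
sets, for $k\geq1$ and $B$ in a countable base, and to the relations
$\chi(y_1)=\chi(y_2)$ for the nonzero characters $\chi$ of $\T^J$.

The resulting Cantor set $P$ has at most one point in each fiber of a
nonzero character. Split it into $\cc$ disjoint Cantor sets. By thickness
each of them meets $p_J(H)$, so there are $h_\xi\in H$, $\xi<\cc$, whose
projections are distinct points of $P$. By the choice of $P$, the
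continuous map
\[
 M\longrightarrow\T^{\cc},\qquad \chi\longmapsto(\chi(h_\xi))_{\xi<\cc},
\]
sends $S$ to a dense set. Since $M$ is compact, the map is onto and
$|M|\geq2^{\cc}$. But $H$ has only $\cc$ characters.
\end{proof}

\section{The connected Baire reflexive example}\label{sec:connected}

For $\alpha\leq\cc$, let $N_\alpha$ be the compact connected group of all
$x\in K$ with $x(i)=0$ for $i<\alpha$. A set depends on $\alpha$ exactly
when it is a union of cosets of $N_\alpha$. An \emph{$\alpha$-box} is a
nonempty open set that depends on a finite subset of $\alpha$. Each
nonempty open set depending on $\alpha$ contains the closure of an
$\alpha$-box.

The next two lemmas concern a thick subgroup $G\leq K$ such that
\begin{equation}\label{eq:fibers}
 (G\cap L)+N_{m+1}\text{ is dense in }L
 \quad\text{for every hyperplane $L$, where }m=\max\supp L.
\end{equation}

\begin{lemma}\label{lem:lower}
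Let $G$ be a thick subgroup satisfying~\eqref{eq:fibers}, and let
$\beta\leq\cc$. If a closed set $C\subseteq K\setminus G$ depends on a
countable subset of $\beta$, then $C$ is covered by countably many closed
nowhere dense subsets of $K$, each depending on an ordinal smaller than
$\beta$.
\end{lemma}

\begin{proof}
By thickness, $C$ is covered by countably many hyperplanes $L=\chi^{-1}(t)$
with $m=\max\supp L<\beta$. Those with $m+1<\beta$ are already of the
required kind. If $m+1=\beta$, replace $L$ by the compact set
$E=(C\cap L)+N_m$, which depends on $m$. We check that $E$ has empty
interior.

The set $C=C+N_{m+1}$ misses $G+N_{m+1}$, so $C\cap L$ is nowhere dense in
$L$ by~\eqref{eq:fibers}. Since $N_{m+1}$ has finite index in
$N_m\cap\ker\chi$, the set $E\cap L=(C\cap L)+(N_m\cap\ker\chi)$ is a finite
union of translates of $C\cap L$ within $L$. So it too is nowhere dense in
$L$, and the interior of $E$ misses $L$. But that interior is a union of
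cosets of $N_m$, and every such coset meets $L$ because $\chi(N_m)=\T$.
\end{proof}

\begin{lemma}\label{lem:connected}
Every thick subgroup $G\leq K$ satisfying~\eqref{eq:fibers} is connected.
\end{lemma}

\begin{proof}
Suppose that $G$ is partitioned into nonempty relatively closed sets $G'$
and $G''$. Since $G$ is dense, $U=K\setminus\cl G''$ and
$V=K\setminus\cl G'$ are disjoint nonempty open sets covering $G$, and
\[
 F:=K\setminus(U\cup V)=\cl U\cap\cl V.
\]
In particular, $F$ depends on countably many coordinates. For
$\alpha\leq\cc$, the set $W_\alpha=(U+N_\alpha)\cap(V+N_\alpha)$ is open
and depends on $\alpha$. We have
\begin{equation}\label{eq:overlap}
 W_\alpha\subseteq F+N_\alpha,
 \qquad G\cap(F+N_\alpha)\subseteq\cl W_\alpha.
\end{equation}
The first inclusion holds because a connected coset meeting both $U$ and
$V$ meets $F$. For the second, let $g\in G\cap(F+N_\alpha)$, and say
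$g\in U$. As $F\subseteq\cl V$, every neighborhood of $g$ inside $U$ meets
$V+N_\alpha$, and hence meets $W_\alpha$.

Let $\beta\leq\cc$ be least such that, for some $\gamma<\beta$, some
$\gamma$-box contained in $W_\gamma$ misses $W_\beta$. It exists since
$W_0=K$ and $W_{\cc}=\varnothing$. Shrink this box to a $\gamma$-box $O_0$
whose closure misses $\cl W_\beta$. The closed set
\[
 C=\cl O_0\cap(F+N_\beta)
\]
depends on a countable subset of $\beta$, and it misses $G$
by~\eqref{eq:overlap}. By Lemma~\ref{lem:lower},
$C\subseteq\bigcup_{n\geq1}E_n$, where $E_n$ is closed, nowhere dense, and
depends on some $\alpha_n<\beta$. Increasing these ordinals, we may assume
that $\gamma=\alpha_0\leq\alpha_1\leq\cdots<\beta$.

An $\alpha_{n-1}$-box contained in $W_{\alpha_{n-1}}$ meets $W_{\alpha_n}$,
by the minimality of $\beta$. We can therefore choose successively
$\alpha_n$-boxes $O_n$ with
\[
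 \cl O_n\subseteq(O_{n-1}\cap W_{\alpha_n})\setminus E_n\qquad(n\geq1).
\]
Each $O_n$ meets $F$ by~\eqref{eq:overlap}. By compactness, some point of
$F$ lies in every $\cl O_n$. This point belongs to $C$ and to no $E_n$, a
contradiction.
\end{proof}

\begin{theorem}[Xie--Yang {\cite[Theorem~3.12]{XY}}]\label{thm:main}
In ZFC, the group $\T^{\cc}$ has a dense subgroup $G$, algebraically
isomorphic to $\T$, with the following properties:
\begin{enumerate}
\item $G$ is connected, Baire, and Pontryagin reflexive;
\item its countable subgroups are $h$-embedded and closed, and its
uncountable subgroups are dense;
\item each nonzero continuous character of $G$ is onto and has countable
kernel;
\item $G$ has no infinite compact subset and no nontrivial separable
Hausdorff quotient.
\end{enumerate}
\end{theorem}

\begin{proof}
As an abstract group, $\T$ is isomorphic to
$A=D\oplus\bigoplus_{\xi<\cc}\Q x_\xi$. For $Y\subseteq\cc$, put
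$A_Y=D\oplus\bigoplus_{\xi\in Y}\Q x_\xi$. We define a homomorphism
$f:A\to K$ one summand at a time, and let $G=f(A)$.

\medskip\noindent\textbf{Step 1. Two lists.}

There are $\cc$ pairs $(Y,u)$ with $Y\subseteq\cc$ countable and
$u:A_Y\to\T$ a homomorphism. List them as
$(Y_\alpha,u_\alpha)_{\alpha<\cc}$, and list the $G_\delta$-cylinders as
$(C_\xi)_{\xi<\cc}$, so that no cylinder other than $K$ is repeated and
\begin{equation}\label{eq:lists}
 Y_\alpha\subseteq\alpha,\qquad C_\xi\text{ depends on }\xi.
\end{equation}
To obtain either list, well-order its objects in type $\cc$ and give each
in turn an unused index above the countable set attached to it. Fill the
remaining places with $(\varnothing,0)$ and with $K$, respectively.

\medskip\noindent\textbf{Step 2. The recursion.}

On $D$, let the $\alpha$th coordinate of $f$ be $u_\alpha$. Suppose that
$f$ has been defined on $A_\xi$. Let $\LL_\xi$ be the family of all
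translates of rational hyperplanes by elements of $f(A_\xi)$, except that
$C_\xi$ is left out if it is itself a rational hyperplane. At most
$\max(\aleph_0,|\alpha|,|\xi|)$ of its members depend on a given $\alpha$,
so Lemma~\ref{lem:cover} applies to $\LL_\xi$. In particular, by the Baire
theorem, $\LL_\xi$ does not cover $K$. The rule is:
\begin{equation}\label{eq:rule}
 \text{choose }z_\xi\in K\setminus\bigcup\LL_\xi,
 \text{ with }z_\xi\in C_\xi\text{ if possible.}
\end{equation}
On $\Q x_\xi$, let the $\alpha$th coordinate of $f$ be $u_\alpha$ if
$\xi\in Y_\alpha$, and otherwise any homomorphism sending $x_\xi$ to
$z_\xi(\alpha)$. This completes the construction.

Put $g_\xi=f(x_\xi)$. By~\eqref{eq:lists}, the points $g_\xi$ and $z_\xi$
agree in all coordinates below $\xi$, and $C_\xi$ depends only on these.
Hence
\begin{equation}\label{eq:dichotomy}
 g_\xi\in C_\xi\quad\text{unless $\LL_\xi$ covers }C_\xi.
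\end{equation}
By Lemma~\ref{lem:cover}, the set $\{g_\xi:\xi<\cc\}$ is therefore thick,
and so is $G$.

\medskip\noindent\textbf{Step 3. Countable subgroups.}

A homomorphism from a countable subgroup of $A$ to $\T$ extends to some
$u_\alpha$, and the $\alpha$th coordinate of $f$ extends $u_\alpha$.
Applied to cyclic subgroups, this shows that $f$ is injective, so
$G\cong\T$ algebraically. It then shows that every countable subgroup of
$G$ is $h$-embedded.

\medskip\noindent\textbf{Step 4. Countable kernels.}

Fix a primitive character $\chi$. Let $Y$ be the set of all $\xi$ such that
either $\xi\in Y_\alpha$ for some $\alpha\in\supp\chi$, or
$C_\xi=\chi^{-1}(d)$ for some $d\in D$. This set is countable. For
$\xi\notin Y$, the rule~\eqref{eq:rule} gives
\[
 \chi(g_\xi)=\chi(z_\xi)\notin\chi(f(A_\xi))+D.
\]
Now $\chi\circ f$ induces a linear map $A/D\to\T/D$ of vector spaces over
$\Q$. The last formula says that, for $\xi\notin Y$, the image of $x_\xi$
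is outside the span of the images of the earlier basis vectors. So
$\chi\circ f$ is injective on $\bigoplus_{\xi\notin Y}\Q x_\xi$. This
subgroup has countable index in $A$, and thus $G\cap\ker\chi$ is countable.
The same holds for $n\chi$ with $n\neq0$, whose kernel is a finite union of
fibers of $\chi$.

\medskip\noindent\textbf{Step 5. Hyperplanes.}

Suppose that $C_\xi$ is a hyperplane not belonging to $\LL_\xi$. Each
member of $\LL_\xi$ meets it in a relatively nowhere dense set. By
Lemma~\ref{lem:cover} and the Baire theorem, $\LL_\xi$ does not cover
$C_\xi$, so $g_\xi\in C_\xi$ by~\eqref{eq:dichotomy}. In particular, $G$
meets every rational hyperplane. Being a group, it then also meets every
member of every $\LL_\xi$. Since each hyperplane is some $C_\xi$, it
follows that $G$ meets all hyperplanes. Thus every nonzero character of $K$
maps $G$ onto $\T$.

To prove~\eqref{eq:fibers}, let $\chi$ be primitive, put
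$m=\max\supp\chi$, and take $\xi$ with $C_\xi=\ker\chi$. Then $m<\xi$ and
$g_\xi\in\ker\chi$. A nonzero character vanishing on $\Z g_\xi+N_{m+1}$ is a
multiple of a primitive $\psi$ with $\supp\psi\subseteq m+1$ and
$\psi(z_\xi)=\psi(g_\xi)\in D$. By~\eqref{eq:rule}, no rational hyperplane
other than $\ker\chi$ contains $z_\xi$, so $\psi=\pm\chi$. Hence
$\Z g_\xi+N_{m+1}$ is dense in $\ker\chi$. For any fiber $L$ of $\chi$,
translation by a point of $G\cap L$ now gives~\eqref{eq:fibers}.

\medskip
Steps~3 and~4, together with Lemma~\ref{lem:subgroups}, show that $G$ is
dense and satisfies (ii) and~(iv). Steps~4 and~5 give~(iii). Finally,
Lemmas~\ref{lem:thick} and~\ref{lem:connected} give~(i).
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} recovers the answers found in~\cite{XY}:
Problem~\ref{prob:reflexive} has a negative answer, and the three
properties in Problem~\ref{prob:regular} can hold together. Each cardinal
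bound in the recursion is a maximum of finitely many cardinals below $\cc$,
so $\cc$ need not be regular.
\end{remark}

\section{The free Baire reflexive example}\label{sec:free}

The free example needs no second recursion.

\begin{theorem}[Xie--Yang {\cite[Theorem~4.4]{XY}}]\label{thm:free}
In ZFC, the group $\T^{\cc}$ has a dense subgroup that is free abelian of
rank $\cc$, zero-dimensional, Baire, and Pontryagin reflexive, and has
properties \textup{(ii)} and \textup{(iv)} of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Let $H\leq G$ be generated by the points $g_\xi$ of the preceding proof.
They form a basis of $H$, because $f$ is injective. The group $H$ is thick
by Step~2, and it inherits the hypotheses of Lemma~\ref{lem:subgroups} from
$G$. Lemmas~\ref{lem:subgroups} and~\ref{lem:thick} therefore give every
assertion except zero-dimensionality.

Let $H_\alpha\leq\T$ be the image of $H$ in the $\alpha$th coordinate. The
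kernel of $H\to H_\alpha$ is countable, so for some $\xi$ the coefficient
of $g_\xi$ vanishes on that kernel. Hence $H_\alpha$ has a homomorphism
onto $\Z$ and differs from the divisible group $\T$. A proper subgroup of
$\T$ has dense complement and is therefore zero-dimensional. The same is
then true of $H\subseteq\prod_{\alpha<\cc}H_\alpha$.
\end{proof}

\end{document}
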